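\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{qu}{Question}
\newtheorem{theore}{Theorem}[section]
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand\cu{\underline{C}}
\newcommand\du{\underline{D}}
\newcommand\vu{\underline{V}}
\newcommand\hw{\underline{Hw}}
\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\lan{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator\kar{Kar}
\DeclareMathOperator\co{Cone}
\DeclareMathOperator\id{id}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\coker{Coker}
\newcommand\karw{\operatorname{Kar}^w_{\max}}
\newcommand\wkar{\operatorname{Kar}^w_{\min}}

\begin{document}

\title{On extending weight structures to idempotent completions by cancelling summands}
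\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Bondarko and Sosnilo on
extending a weight structure from a triangulated category $\cu$ to
subcategories of its idempotent completion.

To decompose an object, we complete it to an object of $\cu$ by adding a
summand of low weights and a summand of high weights, decompose the sum, and
cancel the two summands. The same construction yields a numerical obstruction
to extending weight structures. In the counterexample, negative $K$-theory is
thus replaced by the ranks of an integer matrix modulo $2$ and $3$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $w$ be a weight structure on a triangulated category $\cu$. A triangulated
category $\cu'$ lying between $\cu$ and its idempotent completion $\kar(\cu)$ is
called an {\it idempotent extension} of $\cu$. This note is concerned with the
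following problem.

\begin{qu}
Which idempotent extensions of $\cu$ carry a weight structure extending $w$?
\end{qu}

Bondarko and Sosnilo answered it in \cite[Theorem 0.1]{bs}. Write $\karw(\cu)$
for the triangulated subcategory of $\kar(\cu)$ generated by the retracts of
$w$-bounded above objects and the retracts of $w$-bounded below objects. Their
result reads as follows.

\begin{theore}\label{tmain}
\begin{enumerate}
\item\label{i1} On any idempotent extension of $\cu$ there is at most one weight
structure extending $w$.

\item\label{i2} A weight structure that is bounded above or bounded below
extends to every idempotent extension.

\item\label{i3} The category $\karw(\cu)$ is the largest idempotent extension to
which $w$ extends. It can happen that $w$ fails to extend to an idempotent
extension contained in $\karw(\cu)$.

\item\label{i4} For some $(\cu,w)$ the categories $\karw(\cu)$ and $\kar(\cu)$
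are not equivalent; in particular, $w$ does not extend to $\kar(\cu)$.

\item\label{i5} Every $w$ extends, on a suitable idempotent extension, to a
weight structure with idempotent complete heart.
\end{enumerate}
\end{theore}

In \cite{bs} the existence statements are deduced from a general construction
(Theorem 2.1.1 of ibid.) that rests on the lemma on extensions of weight
decompositions \cite[Lemma 1.5.4]{bws}. Part \ref{i4} is the deepest one there.
It combines Schlichting's theorem relating $K_{-1}$ to idempotents in unbounded
homotopy categories \cite{schl}, a computation of $K_{-1}$ of a nodal curve via
cdh-cohomology \cite{chsw}, and Schn\"urer's idempotent completeness theorem
\cite{schn}. The second half of part \ref{i3} is proved by studying the growth of
partial Euler characteristics of unbounded complexes.

The proof below needs none of these ingredients. It rests on one observation
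(Theorem \ref{tkey}): an object $N$ of $\kar(\cu)$ has a weight decomposition
exactly when
$$N\oplus X\oplus Y\in \cu$$
for suitable $X$ of arbitrarily low weights and $Y$ of arbitrarily high weights.
This condition passes to cones simply by taking direct sums, so we never have to
fit weight decompositions of different objects together. It also shows that an
additive invariant vanishing on $\cu$ and on objects of very low or very high
weights vanishes on all of $\karw(\cu)$. For part \ref{i4} we write down such an
invariant and an object on which it equals $1$. For the second half of part
\ref{i3} a parity count is enough. Beyond elementary facts, the only result we
quote is that $\kar(\cu)$ is triangulated \cite{basch}; granted this, we do not
even invoke the octahedral axiom.

Let us indicate the related work and the ideas that we borrow. The extension of
a bounded $w$ to $\kar(\cu)$ goes back to \cite[Proposition 5.2.2]{bws}; see also
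\cite[\S2.4]{iy}. For stable $\infty$-categories it was recently recovered from a
theory of weight completions in \cite[Corollary 4.11]{np}. The counterexample of
\cite{bs} is used, with its original justification, in \cite{hz}. The device of
adding complements to the vertices of a triangle comes from Thomason's
classification of dense subcategories \cite[Theorem 2.1]{thom}, and our condition
on $N$ may be viewed as an objectwise form of the Grothendieck group criterion in
\cite[Remark 2.2.3(4)]{bs}. That criterion is deduced there from the extension
theorem, whereas we argue in the opposite direction. Moving a retract far away by
shifts is also the idea of \cite[Lemma 1.1.1]{bs}, and our cancellation step is a
two-sided variant of the argument in \cite[Lemma 2.5]{iy}. Precedents for the
examples are given in Remarks \ref{rnode} and \ref{rpar}.

The note is organized as follows.

In \S\ref{sprelim} we fix notation and prove two well-known lemmas.

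In \S\ref{smain} we prove the positive assertions of Theorem \ref{tmain}, along
with the refinements contained in \cite[Theorem 2.2.2]{bs}. The general
construction of ibid.\ and its motivic applications are not part of Theorem
\ref{tmain}, and we do not treat them.

In \S\ref{sex} we give the two examples that finish the proof.

\section{Preliminaries}\label{sprelim}

Our conventions on triangulated categories are collected in \S\ref{snot}, and
those on weight structures in \S\ref{sws}.

\subsection{Notation and a lemma on idempotent extensions}\label{snot}

Subcategories are full and closed under isomorphisms; we identify them with their
classes of objects. We write $X\perp Y$ if all morphisms $X\to Y$ vanish, and use
the same symbol for classes of objects. The smallest triangulated subcategory
containing a class $S$ is denoted by $\lan S\ra$; no retracts are added. We use
freely that finite direct sums of distinguished triangles are distinguished, and
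that split epimorphisms in a triangulated category have kernels (so retracts are
direct summands).

Throughout, $\cu$ is a triangulated category and $\du=\kar(\cu)$. The objects of
$\du$ are the pairs $(M,e)$, where $e$ is an idempotent endomorphism of
$M\in\cu$. By \cite[Theorem 1.5]{basch}, $\du$ has a unique triangulation for
which the full embedding $\cu\to\du$ is exact. We identify $\cu$ with its
essential image. The symbol $\cu'$ always stands for an idempotent extension of
$\cu$, i.e., for a triangulated subcategory $\cu\subset\cu'\subset\du$.

\begin{lem}\label{lodd}
If $N\in\du$ and $k$ is odd, then $N\oplus N[k]\in\cu$.
\end{lem}
\begin{proof}
Choose $P$ with $N\oplus P\in\cu$. The cone of the endomorphism $0\oplus\id_P$ of
this object is $N\oplus N[1]$; this settles the case $k=1$. If the claim holds
for $k$, then the morphism $N[k]\oplus N[k+1]\to N\oplus N[k]$ whose only
non-zero component is $\id_{N[k]}$ lies in $\cu$, and hence so does its cone
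$N\oplus N[k+2]$. This gives all positive odd $k$, and the negative ones follow
by shifting.
\end{proof}

\subsection{Weight structures and their retraction-closures}\label{sws}

We follow the sign convention of \cite{bs}.

\begin{defi}\label{dws}
A {\it weight structure} $w$ on $\cu$ is a pair of classes $\cu_{w\le0}$,
$\cu_{w\ge0}$ of objects subject to the axioms below, where
$\cu_{w\le n}=\cu_{w\le0}[n]$ and $\cu_{w\ge n}=\cu_{w\ge0}[n]$.

(i) Both classes are closed under retracts in $\cu$.

(ii) $\cu_{w\le0}\subset\cu_{w\le1}$ and $\cu_{w\ge1}\subset\cu_{w\ge0}$.

(iii) $\cu_{w\le0}\perp\cu_{w\ge1}$.

(iv) Every $M\in\cu$ has a {\it weight decomposition}, that is, a distinguished
triangle $A\to M\to B\to A[1]$ with $A\in\cu_{w\le0}$ and $B\in\cu_{w\ge1}$.

The {\it heart} of $w$ is $\hw=\cu_{w\le0}\cap\cu_{w\ge0}$. An object is {\it
bounded above} (resp.\ {\it below}) if it lies in some $\cu_{w\le n}$ (resp.\
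$\cu_{w\ge n}$), and $w$ is called so if all objects are. A weight structure $w'$
on $\cu'$ {\it extends} $w$ if $\cu_{w\le0}\subset\cu'_{w'\le0}$ and
$\cu_{w\ge0}\subset\cu'_{w'\ge0}$.
\end{defi}

From now on $w$ is fixed.

\begin{defi}\label{dret}
1. Let $\cu'_{\le n}$ (resp.\ $\cu'_{\ge n}$) be the class of retracts in $\cu'$
of objects of $\cu_{w\le n}$ (resp.\ $\cu_{w\ge n}$). Put
$\cu'_-=\bigcup_n\cu'_{\le n}$ and $\cu'_+=\bigcup_n\cu'_{\ge n}$.

2. Applying this notation to $\du$, put $\karw(\cu)=\lan\du_-\cup\du_+\ra$. This
category contains $\cu$ by axiom (iv).
\end{defi}

Clearly $\cu'_{\le n}=\cu'\cap\du_{\le n}$ and
$\cu'_{\ge n}=\cu'\cap\du_{\ge n}$, and the pair $(\cu'_{\le0},\cu'_{\ge0})$
inherits axioms (i)--(iii) from $w$. The next statement is standard (cf.\
\cite[Theorem 2.1.1(III)]{bs}).

\begin{lem}\label{lort}
An object $N\in\cu'$ lies in $\cu'_{\le0}$ if and only if $N\perp\cu_{w\ge1}$, and
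it lies in $\cu'_{\ge0}$ if and only if $\cu_{w\le-1}\perp N$. In particular, all
the classes $\cu'_{\le n}$ and $\cu'_{\ge n}$ contain $0$ and are closed under
finite direct sums and extensions.
\end{lem}
\begin{proof}
The ``only if'' parts follow from (iii). Let $N\perp\cu_{w\ge1}$ be a retract of
$M\in\cu$, and take a weight decomposition $A\to M\to B\to A[1]$. Since
$N\perp B$, the inclusion $N\to M$ factors through $A$; hence $N$ is a retract of
$A$. The second assertion is dual.
\end{proof}

\section{Main results}\label{smain}

In \S\ref{skey} we determine the objects of $\cu'$ that can be decomposed. In
\S\ref{sext} we read off the consequences for extensions of $w$.

\subsection{A criterion for the existence of weight decompositions}\label{skey}

\begin{theo}\label{tkey}
The following conditions on $N\in\cu'$ are equivalent.

(a) $N\in\lan\cu'_-\cup\cu'_+\ra$.

(b) For every $n\ge1$ there are $X\in\cu'_{\le-n}$ and $Y\in\cu'_{\ge n}$ such
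that $N\oplus X\oplus Y\in\cu$.

(c) There is a distinguished triangle $A'\to N\to B'\to A'[1]$ with
$A'\in\cu'_{\le0}$ and $B'\in\cu'_{\ge1}$.
\end{theo}
\begin{proof}
(a)$\Rightarrow$(b). Objects of $\cu'_-$ satisfy (b): by Lemma \ref{lodd} one can
take $X=N[-k]$ and $Y=0$ for a large odd $k$. For objects of $\cu'_+$ take $X=0$
and $Y=N[k]$. As $n$ is arbitrary, (b) is preserved by $[1]$ and $[-1]$. So it
remains to check that it is preserved by extensions.

Let $N_1\to N\to N_2\to N_1[1]$ be a distinguished triangle, and let
$Z_i=X_i\oplus Y_i$ be given by (b) for $N_i$ and a fixed $n$. Adding the split
triangle $Z_1\to Z_1\oplus Z_2\to Z_2\to Z_1[1]$, we get a distinguished triangle
$$N_1\oplus Z_1\to N\oplus Z_1\oplus Z_2\to N_2\oplus Z_2\to (N_1\oplus Z_1)[1].$$
Its first and third terms lie in $\cu$, hence so does the second. Thus
$X=X_1\oplus X_2$ and $Y=Y_1\oplus Y_2$ serve for $N$.

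(b)$\Rightarrow$(c). Apply (b) with $n=1$, and take a weight decomposition in
$\cu$:
$$A\xrightarrow{\,f\,}X\oplus N\oplus Y\to B\to A[1].$$
Since $X\perp B$, the inclusion of $X$ into the middle term equals $f\circ s$ for
some $s:X\to A$. Then $s$ is a section of the component $A\to X$ of $f$. So
$A=X\oplus A'$, where $X$ is embedded by $s$ and $A'$ is the kernel of this
component. Since also $A\perp Y$, we have
$$f=\begin{pmatrix}\id_X&0\\0&g\\0&0\end{pmatrix}:\
X\oplus A'\to X\oplus N\oplus Y$$
for some $g:A'\to N$. Therefore $B\cong\co(f)\cong\co(g)\oplus Y$. The triangle
$A'\to N\to\co(g)\to A'[1]$ is the required one, because $A'$ is a retract of $A$
and $\co(g)$ is a retract of $B$.

(c)$\Rightarrow$(a). Obvious.
\end{proof}

\subsection{On extensions of $w$ to idempotent extensions}\label{sext}

\begin{theo}\label{text}
I.1. The only possible extension of $w$ to $\cu'$ is $(\cu'_{\le0},\cu'_{\ge0})$.

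2. It is a weight structure if and only if $\cu'=\lan\cu'_-\cup\cu'_+\ra$.

II.1. If $w$ is bounded above or below, then it extends to $\cu'$.

2. $w$ extends to $\karw(\cu)$, and $\cu'\subset\karw(\cu)$ whenever $w$ extends
to $\cu'$.

3. The extension of $w$ to $\karw(\cu)$ has idempotent complete heart.
\end{theo}
\begin{proof}
I.1. Let $w'$ extend $w$. Axiom (i) for $w'$ gives
$\cu'_{\le0}\subset\cu'_{w'\le0}$. Axiom (iii) for $w'$ gives
$\cu'_{w'\le0}\perp\cu_{w\ge1}$, so Lemma \ref{lort} yields the reverse
inclusion. Dually, $\cu'_{w'\ge0}=\cu'_{\ge0}$.

2. Only axiom (iv) is in question. It says that every $N\in\cu'$ satisfies
condition (c) of Theorem \ref{tkey}, which is equivalent to (a).

II.1. Here $\cu'=\cu'_-$ or $\cu'=\cu'_+$, so I.2 applies.

2. For $\cu'=\karw(\cu)$ we have $\cu'_\pm=\du_\pm$, and for every $\cu'$ we have
$\cu'_\pm\subset\du_\pm$. Both claims now follow from assertion I.

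3. This heart is $\du_{\le0}\cap\du_{\ge0}$, which is closed under retracts in
the idempotent complete category $\du$.
\end{proof}

This proves parts \ref{i1}, \ref{i2}, \ref{i5} and the first half of part
\ref{i3} of Theorem \ref{tmain}.

\begin{rema}\label{rmin}
The remaining assertions of \cite[Theorem 2.2.2]{bs} are not needed for Theorem
\ref{tmain}, but they follow at once. Let $w'$ be an extension of $w$ to $\cu'$.

1. By I.1, inclusions between idempotent extensions respect the extended weight
structures. Since $\cu\cap\cu'_{\le n}=\cu_{w\le n}$, we also see that $w'$ is
bounded above if and only if $w$ is, and similarly for boundedness below.

2. The heart of $w'$ is $\cu'\cap\kar(\hw)$. Indeed, an object $N$ of this heart
is a retract of some $M\in\cu_{w\le0}$. Take a distinguished triangle
$A\to M\to B\to A[1]$ with $A\in\cu_{w\le-1}$ and $B\in\cu_{w\ge0}$. Then
$B\in\hw$ by Lemma \ref{lort}, and the retraction $M\to N$ factors through $B$
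because $A\perp N$. The other inclusion is clear.

3. Hence the heart of $w'$ is idempotent complete if and only if it equals
$\kar(\hw)$, i.e., if and only if $\cu'$ contains
$\wkar(\cu)=\lan\cu\cup\kar(\hw)\ra$. Moreover, $w$ extends to $\wkar(\cu)$ by
I.2, since this category is generated by $\cu_{w\le0}$, $\cu_{w\ge1}$, and
$\kar(\hw)$.
\end{rema}

\section{Two (counter)examples}\label{sex}

Part \ref{i4} of Theorem \ref{tmain} is proved in \S\ref{ssix}, and the second
half of part \ref{i3} in \S\ref{spar}.

\subsection{An idempotent that does not split in
\texorpdfstring{$\karw(\cu)$}{the maximal extension}}\label{ssix}

Consider the ring
$$R=\{(a,b)\in\z\times\z:\ a\equiv b \pmod 6\},$$
and let $\cu$ be the homotopy category of all (unbounded) cochain complexes of
finitely generated free $R$-modules. Let $\cu_{w\le0}$ (resp.\ $\cu_{w\ge0}$)
consist of the retracts in $\cu$ of complexes concentrated in degrees $\ge0$
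(resp.\ $\le0$). Axioms (i)--(iii) are evident, and stupid truncations give (iv).

Let $T$ be the complex with $T^i=R$ for all $i\in\z$, whose differential $d^i$ is
multiplication by $(6,0)$ for even $i$ and by $(0,6)$ for odd $i$. As
$d^{i-1}+d^i=6$, the identity maps $T^i\to T^{i-1}$ form a null-homotopy of
$6\id_T$. Since $3^2-3=6$, the endomorphism $e=3\id_T$ is idempotent in $\cu$.

\begin{pr}\label{psix}
The object $(T,e)$ of $\du=\kar(\cu)$ does not lie in $\karw(\cu)$. Hence
$\karw(\cu)$ is not idempotent complete, and so it is not equivalent to
$\kar(\cu)$.
\end{pr}
\begin{proof}
Base change along the two projections $R\to\z$ turns $P\in\cu$ into two complexes
$P_1,P_2$ of finitely generated free abelian groups, whose differentials are
congruent modulo $6$. The additive functors $F_j(P)=H^1(P_j)$ extend to $\du$ by
taking images of idempotents. For a finitely generated abelian group $G$ and a
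prime $p$ let $t_p(G)=\dim_{\z/p}\{x\in G: px=0\}$, and put $t=t_2-t_3$. The
function
$$\delta(N)=t(F_1N)-t(F_2N),\qquad N\in\du,$$
is additive on direct sums.

We claim that $\delta$ vanishes on $\cu$. Let $Q$ be a complex of finitely
generated free abelian groups, and let $d:Q^0\to Q^1$ be its differential. The
groups $H^1(Q)\subset\coker d$ have the same torsion, as their quotient embeds
into $Q^2$. So the Smith normal form of $d$ shows that
$t_p(H^1(Q))=\rk d-\rk(d\bmod p)$. Therefore
$$t(H^1(Q))=\rk(d\bmod 3)-\rk(d\bmod 2).$$
This number depends only on $d$ modulo $6$, so it is the same for $Q=P_1$ and
$Q=P_2$. The claim follows.

Next, objects of $\du_{\le-2}$ and $\du_{\ge2}$ are retracts of complexes $P$ with
$P^1=0$. Thus both $F_j$, and hence $\delta$, vanish on them. By Theorem
\ref{tkey}(b) with $\cu'=\du$ and $n=2$, we conclude that $\delta$ vanishes on
$\karw(\cu)$.

On the other hand, $F_1T=\z/6$ and $F_2T=0$. Hence
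$F_1(T,e)=3\z/6\z\cong\z/2$ and $F_2(T,e)=0$, so that $\delta(T,e)=1$.
\end{proof}

By Theorem \ref{text}(II.2), this $w$ does not extend to $\kar(\cu)$.

\begin{rema}\label{rnode}
Looking for an example among unbounded homotopy categories over singular
one-dimensional rings is the idea of \cite[\S3.1]{bs}, which builds on
\cite{schl}. Our ring $R\cong\z[x]/(x(6-x))$ is an arithmetic analogue of a nodal
curve: its spectrum consists of two copies of $\operatorname{Spec}\z$ meeting at
two points. The complex $T$ is the periodic complex of the matrix factorization
$(x,6-x)$, as in \cite{eis}. It is well known that singularity categories need
not be idempotent complete, the obstruction being $K_{-1}$; see \cite{orl} and
\cite[Lemma 1.11]{ps}. The invariant $\delta$ lets us dispense with this theory.
\end{rema}

\subsection{A subcategory of
\texorpdfstring{$\karw(\cu)$}{the maximal extension} that carries no extension of
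\texorpdfstring{$w$}{w}}\label{spar}

Let $\vu$ be the bounded homotopy category of finite dimensional $\q$-vector
spaces, and let $\chi$ be the Euler characteristic. Being equivalent to the
category of finite dimensional graded spaces, $\vu$ is idempotent complete.
Consider the following triangulated subcategories of $\du=\vu\times\vu$:
$$\cu=\{(U,W):\ \chi(U)\text{ and }\chi(W)\text{ are even}\}\ \subset\
\cu'=\{(U,W):\ \chi(U)+\chi(W)\text{ is even}\}.$$
Since $N\oplus N\in\cu$ for all $N\in\du$, we have $\du=\kar(\cu)$. The classes
$$\cu_{w\le0}=\cu\cap(\vu\times0),\qquad \cu_{w\ge0}=\cu\cap(0\times\vu)$$
are closed under retracts in $\cu$ and under all shifts, and they are orthogonal.
With the split triangles $(U,0)\to(U,W)\to(0,W)\to(U,0)[1]$ as weight
decompositions, they form a weight structure $w$ on $\cu$.

Here $\du_-=\vu\times0$ and $\du_+=0\times\vu$, so $\karw(\cu)=\du$ contains
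$\cu'$. However, an object of $\cu'$ with one zero component lies in $\cu$. Hence
$\lan\cu'_-\cup\cu'_+\ra\subset\cu$, whereas $(\q,\q)$ lies in $\cu'$ and not in
$\cu$. By Theorem \ref{text}(I), $w$ does not extend to $\cu'$. This completes
the proof of Theorem \ref{tmain}.

\begin{rema}\label{rpar}
As in \cite[\S3.2]{bs}, we have
$\cu=\wkar(\cu)\subset\cu'\subset\karw(\cu)=\kar(\cu)$. Unlike the example there,
ours has zero heart, which the theorem allows. Parity conditions are a standard
source of dense subcategories (cf.\ \cite{thom}); a similar one is used in
\cite{rw} to obstruct the completeness of a cotorsion pair.
\end{rema}

\end{document}
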